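\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\orb}{\mathfrak p}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title[The Prime Orbit Theorem for Self-Similar Flows]
{An Elementary Proof of the Prime Orbit Theorem with Error Term for Self-Similar Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the prime orbit theorem with error term of Lapidus and van Frankenhuysen for self-similar flows, without complex or Fourier analysis. The proof doubles the exponent in their error term and removes the iterated logarithm. The resulting exponent is optimal.
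\end{abstract}

\maketitle

\section{Introduction}

Parry and Pollicott showed in~\cite{PP} that the periodic orbits of a weakly mixing suspension flow obey an analogue of the Prime Number Theorem. Lalley~\cite{La} approached such counting problems through renewal theory, and Pollicott and Sharp~\cite{PSh} obtained error terms for hyperbolic flows. In~\cite{LvF}, Lapidus and van Frankenhuysen study self-similar flows, which are determined by $N$ positive weights. Their main result on these flows \cite[Theorem~6.14, and Theorem~6.7 for $N=2$]{LvF} says that if the weights satisfy a Diophantine condition with exponent $\gamma=l+1/(N-1)$, then the weighted orbit counting function satisfies
\begin{equation}\label{E:old}
\psi(x)=\frac{x^D}{D}+O\biggl(x^D\Bigl(\frac{\log\log x}{\log x}\Bigr)^{1/(4\gamma)}\biggr).
\end{equation}
Their proof uses an explicit formula, a contour on which the logarithmic derivative of the dynamical zeta function is bounded, a density estimate for the poles, a power series expansion of the poles near the line $\operatorname{Re}s=D$, and a Tauberian argument.

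The later proofs of estimates of this kind that we know of also pass through a transform. Complex analysis of Dirichlet series is used for digital trees in~\cite{FRV}, and for Kakutani partitions in~\cite{DI,PSe}. The shortest route is probably the Fourier method for rates in the renewal theorem \cite{Car,Bo,LS}, or the related quantified Tauberian theorems \cite{CS,De}. There one bounds the transform on the critical line, separates the main pole, smooths, estimates an oscillatory integral, and removes the smoothing.

In this paper we work with the counting function itself. The normalized error $h(t)$, where $t=\log x$, is an average of its own translates by the weights. It follows that one such translation changes $h$ by only $O(t^{-1/2})$ times its maximum beyond $t/2$ (Section~\ref{S:count}). By the Diophantine condition, $\varepsilon\sqrt t$ translations lead to within $O(t^{-1/(2\gamma)})$ of a point where $h$ has the opposite sign (Section~\ref{S:dio}). So the size of $h$ contracts when $t$ doubles, and we obtain
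\begin{equation}\label{E:new}
\psi(x)=\frac{x^D}{D}+O\bigl(x^D(\log x)^{-1/(2\gamma)}\bigr),
\end{equation}
which is stronger than~\eqref{E:old} (Section~\ref{S:POT}). The only outside ingredients are the variance of the binomial distribution and Minkowski's convex body theorem. Section~\ref{S:compl}, which the proof does not use, shows that \eqref{E:new} is equivalent to the Diophantine condition. We have not found \eqref{E:new} or this converse in the literature.

The closest earlier argument is Feller's proof of the renewal theorem \cite[Chapter~XI]{Fe}. It rests on the Choquet--Deny theorem~\cite{CD} and gives no rate. Our Lemma~\ref{L:step} is a finite version of the familiar proof of the Choquet--Deny theorem by exchangeability. Counting words by a renewal equation is standard \cite{La,PSe}. Section~\ref{S:dio} is a case of Khintchine's transference principle \cite[Chapter~V]{Cas}, proved by projecting along a short vector as in~\cite{LLS}. Absorbing a small term over dyadic scales is a common device in regularity theory. Sharp rates of the same shape for random walks on the circle were found by Hensley and Su~\cite{HS}, using Fourier analysis. Our contribution is the contraction inequality of Lemma~\ref{L:contract}, which combines these ideas.

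\section{The Counting Function of a Self-Similar Flow}\label{S:count}

Let $N\geq2$ and $w=(w_1,\dots,w_N)$, with $0<w_1\leq\dots\leq w_N$. The \emph{self-similar flow} with these weights is the suspension of the shift on $\{1,\dots,N\}^{\mathbb N}$ whose roof has height $w_j$ over the sequences that begin with~$j$. Its \emph{dimension} is the number $D>0$ for which the numbers
\[
p_j=e^{-Dw_j}\qquad(j=1,\dots,N)
\]
have sum $1$. The flow is \emph{nonlattice} if $\Z w_1+\dots+\Z w_N$ is dense in $\R$. Implied constants may depend on $w$ and on the constants in our hypotheses.

\begin{definition}
The total weight $w(\orb)$ of a periodic orbit $\orb$ of the shift is the sum of the roof function over the points of $\orb$. We put
\begin{equation}\label{E:psi}
\psi(x)=\sum_{k\,w(\orb)\leq\log x}w(\orb),
\end{equation}
where the sum is over all periodic orbits $\orb$ and all integers $k\geq1$.
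\end{definition}

\subsection{The Renewal Equation}

A nonempty word is, in exactly one way, the $k$-fold repetition of a primitive word. The primitive words correspond to the periodic points, and the weights of the first letters of the points of $\orb$ add up to $w(\orb)$. Thus $\psi(e^t)$ is the sum of $w_{i_1}$ over all nonempty words $i_1\dots i_n$ of weight $w_{i_1}+\dots+w_{i_n}\leq t$. Sorting the words of length at least two by their last letter gives
\[
\psi(e^t)=\sum_{j:\,w_j\leq t}w_j+\sum_{j}\psi(e^{t-w_j})\qquad(t\in\R).
\]
Put
\[
b=\frac{w_1+\dots+w_N}{N-1},\qquad F(t)=e^{-Dt}\bigl(\psi(e^t)+b\bigr),\qquad h(t)=F(t)-\frac1D .
\]
Then the recursion becomes
\begin{equation}\label{E:renewal}
F(t)-\sum_jp_jF(t-w_j)=-e^{-Dt}\sum_{j:\,w_j>t}w_j .
\end{equation}
Since
\begin{equation}\label{E:error}
\psi(x)-x^D/D=x^Dh(\log x)-b,
\end{equation}
our task is to estimate $M(t)=\sup_{u\geq t}|h(u)|$.

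\begin{lemma}\label{L:basic}
The function $h$ has the following properties.
\begin{enumerate}
\item[(a)] $h(t)=\sum_jp_jh(t-w_j)$ for $t\geq w_N$.
\item[(b)] $M(0)$ is finite, and $h(v)\leq h(u)+A(u-v)$ for $0\leq v\leq u$, where $A=D\sup_{t\geq0}F(t)$.
\item[(c)] For $t\geq w_N$, the interval $[t-w_N,t]$ contains a point where $h\leq0$ and a point where $h\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{E:renewal}. By (a), a bound for $|h|$ on $[0,T]$, with $T\geq w_N$, remains valid on $[0,T+w_1]$. Hence $M(0)<\infty$. As $\psi$ is nondecreasing and $F>0$,
\[
F(u)\geq e^{-D(u-v)}F(v)\geq F(v)-A(u-v),
\]
which proves (b). For (c), integrate \eqref{E:renewal} over $[0,t]$, and use $F(u)=be^{-Du}$ for $u\leq0$:
\[
\sum_jp_j\int_{t-w_j}^tF(u)\,du=\sum_j b\,\frac{1-p_j}{D}-\sum_jw_j\frac{1-p_j}{D}=\frac1D\sum_jp_jw_j .
\]
So $\sum_jp_j\int_{t-w_j}^th(u)\,du=0$, and (c) follows.
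\end{proof}

\subsection{Translation by a Weight}

\begin{lemma}\label{L:step}
For every integer $n\geq1$, every $u\geq nw_N$ and every $j$,
\[
|h(u-w_j)-h(u)|\leq\frac{M(u-nw_N)}{\sqrt{np_j}} .
\]
\end{lemma}

\begin{proof}
Choose letters $i_1,\dots,i_n$ independently with law $p=(p_1,\dots,p_N)$. Let $K_j$ be the number of them equal to $j$, and let
\[
Y=h(u-w_{i_1}-\dots-w_{i_n}).
\]
By repeated use of Lemma~\ref{L:basic}(a), we have $\E Y=h(u)$ and $\E(Y\mid i_\nu=j)=h(u-w_j)$ for each $\nu$. Summing over $\nu$ gives $\E(K_jY)=np_jh(u-w_j)$. Therefore
\[
np_j\bigl(h(u-w_j)-h(u)\bigr)=\E\bigl((K_j-np_j)Y\bigr).
\]
Finally, $|Y|\leq M(u-nw_N)$ and $\E|K_j-np_j|\leq(\operatorname{Var}K_j)^{1/2}\leq\sqrt{np_j}$.
\end{proof}

\section{Diophantine Approximation}\label{S:dio}

We write $\|y\|$ for the distance from $y\in\R$ to the nearest integer.

\begin{definition}
Let $\gamma>0$. The weights are \emph{of type $\gamma$} if, for some $c\in(0,1]$,
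\begin{equation}\label{E:type}
\max_j\|qw_j/w_1\|\geq cq^{-\gamma}\qquad\text{for all integers }q\geq1 .
\end{equation}
\end{definition}

For $R\geq1$, let
\[
G_R=\{m\cdot w:\ m\in\Z^N,\ |m_1|+\dots+|m_N|\leq R\}.
\]
This finite set contains $\pm w_N$. Let $\delta(R)$ be the largest distance between consecutive points of $G_R\cap[-w_N,w_N]$. For a nonlattice flow, $\delta(R)\to0$ as $R\to\infty$.

To get a rate, we use Minkowski's theorem in this form: a lattice $\Lambda\subset\R^n$ of covolume $V$ contains a nonzero vector of length at most $\sqrt n\,V^{1/n}$. Recall that the dual lattice $\Lambda^*=\{\xi:\xi\cdot\Lambda\subset\Z\}$ has covolume $1/V$.

\begin{lemma}\label{L:lattice}
If all nonzero vectors of $\Lambda^*$ have length at least $1$, then every point of $\R^n$ is within distance $n^2$ of $\Lambda$.
\end{lemma}

\begin{proof}
We use induction, starting from the trivial case $n=0$. Minkowski's theorem for $\Lambda^*$ gives $V^{1/n}\leq\sqrt n$. Applied to $\Lambda$, it then gives a nonzero $v\in\Lambda$ with $|v|\leq n$. The orthogonal projection of $\Lambda$ to $v^\perp$ is a lattice with dual $\Lambda^*\cap v^\perp$. Hence for $y\in\R^n$ there is $\lambda\in\Lambda$ such that the projection of $y-\lambda$ has length at most $(n-1)^2$. After adding a suitable integer multiple of $v$ to $\lambda$, we have $|y-\lambda|\leq(n-1)^2+n/2\leq n^2$.
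\end{proof}

\begin{lemma}\label{L:gaps}
If the weights are of type $\gamma$, then $\delta(R)=O(R^{-1/\gamma})$.
\end{lemma}

\begin{proof}
By scaling, we may take $w_1=1$. For $Q\geq1$, let $\Lambda$ be the lattice of vectors
\[
\bigl(Q\,m\cdot w,\ cQ^{-\gamma}m_2,\ \dots,\ cQ^{-\gamma}m_N\bigr),\qquad m\in\Z^N .
\]
Its dual consists of the vectors
\[
\bigl(q/Q,\ c^{-1}Q^{\gamma}(n_2-qw_2),\ \dots,\ c^{-1}Q^{\gamma}(n_N-qw_N)\bigr),\qquad q,n_j\in\Z,
\]
since the inner product of these two vectors is $qm_1+n_2m_2+\dots+n_Nm_N$. A nonzero dual vector has length at least $1$. This is clear if $q=0$ or $|q|\geq Q$, and follows from \eqref{E:type} otherwise.

Given $|y|\leq w_N$, apply Lemma~\ref{L:lattice} to $(Qy,0,\dots,0)$. We get $m$ with $|m\cdot w-y|\leq N^2/Q$ and $m_2,\dots,m_N=O(Q^\gamma)$. Then $m_1=O(Q^\gamma)$ as well. Thus $\delta(BQ^\gamma)\leq2N^2/Q$ for some constant $B\geq1$ and all $Q\geq1$.
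\end{proof}

\section{The Prime Orbit Theorem with Error Term}\label{S:POT}

\begin{lemma}\label{L:contract}
There is a constant $C$ such that, for all sufficiently large $t$ and all $R$ with $1\leq R\leq\sqrt t$,
\begin{equation}\label{E:contract}
M(t)\leq\frac{CR}{\sqrt t}\,M(t/2)+A\,\delta(R).
\end{equation}
\end{lemma}

\begin{proof}
Let $s\geq t$. By Lemma~\ref{L:basic}(c), there is $u\in[s-w_N,s]$ with $h(u)\leq0$. Choose $g\in G_R$ with $u-\delta(R)\leq s+g\leq u$. Then $h(s+g)\leq A\delta(R)$ by Lemma~\ref{L:basic}(b).

We can go from $s$ to $s+g$ in at most $R$ steps of the form $\pm w_j$. For large $t$, all the points visited are at least $t-w_N\sqrt t\geq3t/4$. By Lemma~\ref{L:step} with $n=\lfloor t/(4w_N)\rfloor$, each step changes $h$ by at most $CM(t/2)/\sqrt t$. So $h(s)$ is at most the right-hand side of~\eqref{E:contract}.

The same bound for $-h(s)$ follows by choosing $u$ with $h(u)\geq0$, and $g$ with $u\leq s+g\leq u+\delta(R)$.
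\end{proof}

\begin{theorem}[Prime Orbit Theorem with Error Term]\label{T:main}
Every nonlattice self-similar flow satisfies $\psi(x)=x^D/D+o(x^D)$ as $x\to\infty$. If the weights are of type $\gamma$, then
\[
\psi(x)=\frac{x^D}{D}+O\bigl(x^D(\log x)^{-1/(2\gamma)}\bigr).
\]
\end{theorem}

\begin{proof}
In \eqref{E:contract}, let $t\to\infty$ and then $R\to\infty$. This gives $M(t)\to0$, and the first assertion follows from~\eqref{E:error}.

For the second, put $\beta=1/(2\gamma)$ and $H(t)=t^\beta M(t)$. Fix $\varepsilon\in(0,1]$ with $2^\beta C\varepsilon\leq1/2$, and take $R=\varepsilon\sqrt t$. By \eqref{E:contract} and Lemma~\ref{L:gaps}, there are positive constants $C'$ and $t_0$ such that
\[
H(t)\leq\tfrac12H(t/2)+C'\qquad(t\geq t_0).
\]
Let $B\geq2C'$ be a bound for $H$ on $[0,t_0]$. By induction, $H\leq B$ on $[0,2^kt_0]$ for every $k$. Hence $M(t)=O(t^{-\beta})$, and \eqref{E:error} completes the proof.
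\end{proof}

In the terms of \cite[Theorems~6.7 and~6.14]{LvF}, the result reads as follows. The case $l=0$ is that of badly approximable weights.

\begin{corollary}\label{C:LvF}
Let $l\geq0$. Suppose that
\begin{equation}\label{E:LvF}
\max_j\|qw_j/w_1\|\geq\frac{q^{-1/(N-1)}}{a(q)}\qquad(q\geq1)
\end{equation}
for a positive function $a(q)=O(q^l)$. Alternatively, suppose that $N=2$ and that $\alpha=w_2/w_1$ is irrational, with partial quotients $a_k$ and convergent denominators $q_k$ satisfying $a_{k+1}=O(q_k^l)$. Then
\[
\psi(x)=\frac{x^D}{D}+O\Bigl(x^D(\log x)^{-\frac{N-1}{2l(N-1)+2}}\Bigr).
\]
In particular, the error is $O\bigl(x^D(\log\log x/\log x)^{\frac{N-1}{4l(N-1)+4}}\bigr)$.
\end{corollary}

\begin{proof}
In both cases the weights are of type $l+1/(N-1)$. In the first case this is immediate. In the second, choose $k$ with $q_k\leq q<q_{k+1}$. The best approximation property of convergents \cite[Chapter~I]{Cas} gives
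\[
\|q\alpha\|\geq\|q_k\alpha\|>\frac1{q_{k+1}+q_k}\geq\frac1{(a_{k+1}+2)q_k}\gg q^{-1-l}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{LvF}, condition \eqref{E:LvF} is written for $j=1,\dots,N$, without a maximum. Since the term with $j=1$ vanishes, we read it as a condition on the maximum. This is the weakest reading of the hypothesis.
\end{remark}

\section{Complements}\label{S:compl}

\subsection{Optimality of the Exponent}

\begin{theorem}\label{T:converse}
If a self-similar flow satisfies \eqref{E:new} for some $\gamma>0$, then its weights are of type $\gamma$.
\end{theorem}

\begin{proof}
Let $U$ be the measure on $\R$ to which each nonempty word of weight $s$ contributes a mass $e^{-Ds}$ at the point $s$. This mass is the probability of the word among the random words of its length in Lemma~\ref{L:step}. For $0\leq v<u$, integration by parts gives
\[
w_1U\bigl((v,u]\bigr)\leq\int_{(v,u]}e^{-Ds}\,d\psi(e^s)=h(u)-h(v)+D\int_v^uF(s)\,ds .
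\]
So \eqref{E:new} implies
\begin{equation}\label{E:U}
U\bigl([v,u]\bigr)\ll v^{-1/(2\gamma)}+u-v\qquad(1\leq v\leq u).
\end{equation}

Fix $q\geq1$ and put $\eta=\max_j\|qw_j/w_1\|$. Then $w-\theta\in(w_1/q)\Z^N$ for a vector $\theta$ with $|\theta|\ll\eta/q$. Let $L$ be a large integer, and let $L^2\leq n<L^2+L$. The vector $K=(K_1,\dots,K_N)$ of letter counts of a random word of length $n$ satisfies
\[
\E|K-L^2p|^2\leq n+L^2\leq3L^2 .
\]
Hence $|K-L^2p|\leq3L$ with probability at least $2/3$. In that event, the weight $K\cdot w$ is within $O(L)$ of $L^2p\cdot w$, and within $O(L\eta/q)$ of the progression $L^2p\cdot\theta+(w_1/q)\Z$.

Summing over the $L$ values of $n$, we find a set of $U$-measure at least $2L/3$ that is covered by $O(qL)$ intervals of length $O(L\eta/q)$, all to the right of $w_1L^2/2$. By \eqref{E:U},
\[
1\ll qL^{-1/\gamma}+L\eta,
\]
uniformly in $q$ and in large $L$. Taking $L=\lceil Bq^\gamma\rceil$ with a large constant $B$, we obtain $\eta\gg q^{-\gamma}$.
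\end{proof}

\subsection{General Suspended Flows}

The paper \cite{LvF} also contains a distributional explicit formula for general roof functions \cite[Theorem~4.1]{LvF}, under hypotheses on the zeta function. We did not need it. For completeness we recall its classical derivation, for which we claim no novelty.

With $\psi$ as in \eqref{E:psi}, the negative logarithmic derivative of the dynamical zeta function is $Z(s)=\int x^{-s}\,d\psi(x)$, assumed convergent for $\operatorname{Re}s>D$. Suppose that $Z$ is meromorphic on and to the right of a curve $\Gamma=\{S(t)+it:t\in\R\}$, where $S<D$ is bounded and Lipschitz, and that $Z(s)/s$ has no pole on $\Gamma$. Suppose also that $Z$ grows at most polynomially in $|\operatorname{Im}s|$ along $\Gamma$ and along horizontal half-lines starting on $\Gamma$, at heights $T_n\to\pm\infty$ as $n\to\pm\infty$.

For $\varphi\in C_c^\infty(0,\infty)$, the function $\Phi(s)=\int\varphi(x)x^s\,dx$ is entire, and decays faster than any power in vertical strips. Since $\int\psi(x)x^{-s-1}dx=Z(s)/s$, Mellin inversion for $\varphi$ and the residue theorem give
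\begin{align*}
\int\psi(x)\varphi(x)\,dx&=\frac1{2\pi i}\int_{\operatorname{Re}s=D+1}\frac{Z(s)\Phi(s)}{s}\,ds\\
&=\sum_\omega\res\Bigl(\frac{Z(s)\Phi(s)}s;\omega\Bigr)+\frac1{2\pi i}\int_\Gamma\frac{Z(s)\Phi(s)}{s}\,ds .
\end{align*}
Here we sum over the poles to the right of $\Gamma$ with $T_{-n}<\operatorname{Im}\omega<T_n$ and let $n\to\infty$; the horizontal integrals tend to $0$. This is the explicit formula: as a distribution, $\psi$ is the sum of the residues of $Z(s)x^s/s$ plus a remainder. Replacing $\varphi(x)$ by $\varphi(x/a)/a$ multiplies $\Phi(s)$ by $a^s$, so the remainder is $O(x^{\sup S})$ in the distributional sense.

The last assertion of \cite[Theorem~4.1]{LvF} follows, as in~\cite{PP}, from the Wiener--Ikehara theorem: if $D>0$ and $Z(s)-1/(s-D)$ extends continuously to $\operatorname{Re}s\geq D$, then $\psi(x)\sim x^D/D$.

\subsection{Conclusion}

By Theorems~\ref{T:main} and~\ref{T:converse}, the relative error in the Prime Orbit Theorem is $O((\log x)^{-1/(2\gamma)})$ exactly when the weights are of type $\gamma$. The factor $1/2$ in the exponent comes from the fluctuation of the letter counts, and the factor $1/\gamma$ from the gaps of $G_R$. Dirichlet's approximation theorem forces $\gamma\geq1/(N-1)$. Hence no self-similar flow with $N$ weights admits an exponent larger than $(N-1)/2$, and this value is attained precisely for badly approximable weights.

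\end{document}
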